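# Equilibrium division of nematic tactoids on adhesive colloids

Claude

*Autonomous unpublished manuscript*

## Abstract

Clusters of myosin divide nematic droplets of actin, and it has been proposed that a passive adhesive colloid could do the same. This proposal rests on restricted families of shapes, and in simulations the daughter tactoids recombine. We minimize the elastic and interfacial free energy over all shapes and director fields and prove that division does occur at equilibrium. When the nematic–vapor anchoring coefficient $A_v$ exceeds 1, the ground state just below the wetting threshold consists of $N$ equal conical tactoids. Every $N$ occurs, and we give the transitions in closed form. For a stiff nematic on a strongly anchoring colloid we also obtain sharp conditions. A divided ground state is then possible if and only if $A_v>1/3$. Tactoids can resist Ostwald ripening if and only if, in addition, the adhesion exceeds $\gamma(1+9A_v)/\sqrt{27A_v}$, where $\gamma$ is the surface tension.

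## I. Introduction

Rod-like particles condense into elongated nematic droplets called tactoids, whose shape balances surface tension, anchoring and elasticity [1,2]. Weirich et al. observed that a myosin cluster can split an actin tactoid into two equal parts [3]. They modeled the cluster as an adhesive sphere with homeotropic (normal) anchoring and found that, among bipolar shapes, two tactoids can have a lower free energy than one.

Ludwig et al. tested this picture in molecular dynamics and phase field simulations, where the divided states proved unstable [4]. They also showed that a wetting layer limits the useful adhesion. Still within the bipolar family, they predicted that a sufficiently large nematic–vapor anchoring coefficient $A_v$ would allow stable or metastable division. A comparison within one family cannot identify the ground state, because some undivided state outside the family may lie lower still.

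Other known routes to division use activity [5,6], defects [7] or chirality [8]. Recent rigorous work on tactoid shape concerns free droplets [9]. To our knowledge, a divided ground state on an adhesive colloid has not been established without a shape ansatz.

Here we establish such ground states, determine the number and shape of the tactoids, and find sharp conditions for division in the stiff limit. The mechanism is that a tactoid cannot satisfy the anchoring condition across its whole contact patch, and the resulting cost grows faster than its volume. Size selection by elastic effects is familiar from frustrated assemblies [10] and strained islands [11].

Section II introduces the model and an exact rewriting of its free energy. Sections III and IV give the two main results, which we discuss in Section V. The proofs are in the Appendix.

## II. Colloid–tactoid interactions in a sharp-interface model

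### A. Shape and director are both left free

The colloid is a ball of radius $a$ at the origin. Outside it, the nematic fills a bounded Lipschitz region $\Omega$ of volume $V$ and outward normal $\boldsymbol\nu$. This region may have any topology and any number of components. Its boundary consists of a part $\Sigma_c$ on the colloid and a vapor interface $\Sigma_v$. We require only that $\mathbf n\otimes\mathbf n$ have a square-integrable gradient, so the director $\mathbf n$ need not be orientable.

Let $t=\mathbf n\cdot\hat{\mathbf r}$ and $\cos\theta=|t|$. The free energy is

$$
F=\frac K2\int_\Omega|\nabla\mathbf n|^2+\gamma\int_{\Sigma_v}\left[1+A_v(\mathbf n\cdot\boldsymbol\nu)^2\right]+\int_{\Sigma_c}\left[-w+W\sin^2\theta\right]. \tag{1}
$$

The surface tension $\gamma$, adhesion $w$ and coefficient $A_v$ are as in Ref. [4]. The anchoring strength $W$ at the colloid is finite, as it is in the simulations of that work. We assume $W>w>0$. Appendix E treats unequal Frank constants.

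Our main results concern limits of the parameters, each with its own energy scale and contact radius scale $L$. We use two conventions.

- A *ground state* is any sequence of states whose free energy exceeds $\inf F$ by a vanishing fraction of the energy scale. This includes exact minimizers whenever they exist.
- A state *consists of $N$ tactoids* of given shapes if cuts of total area $o(L^2)$ separate it into $N$ pieces and a remainder of volume $o(V)$. Each piece must differ from its shape by a volume $o(V)$, with its axis asymptotically normal to the colloid on its contact patch.

### B. Adhesion acts as a spontaneous splay

Define $q=w/K$, $P=\mathbb 1-\mathbf n\otimes\mathbf n$, $\mathbf b=P\hat{\mathbf r}$ and $D=\nabla\mathbf n+q(tP+\mathbf b\otimes\mathbf n)$. Appendix A shows that every state satisfies

$$
\begin{aligned}
\mathcal E\equiv F+\frac{w^2V}{K}={}&\int_\Omega\left[\frac K2\left(|D|^2+q^2\sin^2\theta\right)+\frac wr\sin^2\theta\right]+(W-w)\int_{\Sigma_c}\sin^2\theta\\
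&+\int_{\Sigma_v}\left[\gamma+\gamma A_v(\mathbf n\cdot\boldsymbol\nu)^2-wt\,\mathbf n\cdot\boldsymbol\nu\right].
\end{aligned} \tag{2}
$$

The bulk term favors director lines that converge at rate $q$ as they leave the colloid.

The same identity fixes the wetting threshold. Set

$$
w_c=\min_{0<y\le1}\frac{\gamma(1+A_vy^2)}{y}=\begin{cases}\gamma(1+A_v),&A_v\le1,\\ 2\gamma\sqrt{A_v},&A_v>1,\end{cases}\qquad \delta=w_c-w. \tag{3}
$$

If $w<w_c$, the last integrand in Eq. (2) is at least $\gamma\delta/w_c$. Then $F\ge-w^2V/K$, so no layer of vanishing volume gains a finite energy. If $w>w_c$, such a layer exists (Appendix A).

For $A_v>1$ this layer is corrugated, an instance of Herring's hill-and-valley instability [12]. The threshold is therefore lower than the value $\gamma(1+A_v)$ that the smooth layer of Ref. [4] gives at zero thickness. We take $w<w_c$ from now on.

## III. A drop near the wetting threshold divides into equal tactoids

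We first motivate the scales. For $A_v>1$, a homogeneous tactoid has conical tips with height-to-radius ratio $p=\sqrt{A_v-1}$ [1]. Consider such a cone, of base radius $\rho$, standing on the colloid. Its interfacial and adhesive energies nearly cancel, leaving $\pi\delta\rho^2$.

On the contact patch, the colloid normals diverge at rate $1/a$ while the director converges at rate $q$. At a distance $y$ from the axis the mismatch is $\theta\simeq Qy$, where $Q=1/a+w/K$. Appendix C gives

$$
\mathcal E\simeq\pi\delta\rho^2+\frac\pi2k\rho^4,\qquad k=\left(W-\frac w2\right)Q^2. \tag{4}
$$

The second term grows as the $4/3$ power of the volume. The cone with the least energy per volume has radius, height and volume

$$
R=\sqrt{2\delta/k},\qquad H=pR,\qquad V_*=\pi pR^3/3. \tag{5}
$$

Our first result is that no other shape or director field does better than a collection of cones.

**Result 1.** *Let the parameters vary so that $A_v-1$ and $W/w-1$ stay above a positive constant, while*

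$$
\delta/w\to0^+,\qquad A_vWH/K\to0,\qquad V/V_*\to v\in(0,\infty). \tag{6}
$$

*Then, with energy scale $\delta R^2$ and $L=R$,*

$$
\inf F=-\frac{w^2V}{K}+\pi\delta R^2\left[\min_{N\ge1}\left(N^{1/3}v^{2/3}+N^{-1/3}v^{4/3}\right)+o(1)\right]. \tag{7}
$$

*If*

$$
\sqrt{N(N-1)}<v<\sqrt{N(N+1)}, \tag{8}
$$

*every ground state consists of $N$ tactoids. Each is a right circular cone of volume $V/N$ and height-to-radius ratio $p$.*

In particular, two equal tactoids are the global ground state for $\sqrt2<v<\sqrt6$. Three further consequences follow.

- **Only the adhesion and the volume need tuning.** Fix any $\gamma$, $K$, $a$, $A_v>1$ and $W>w_c$. Since $H$ is of order $\sqrt\delta$, the first two conditions in Eq. (6) hold as $w\to w_c$.
- **Curvature is not essential.** The mismatch rate $Q$ remains positive as $a\to\infty$.
- **The daughters may be much larger than the colloid.** Take $W=2w$, $\delta/w=\varepsilon\to0$ and $A_v=\varepsilon^{-4}$, with $K$ large enough that $qa\to0$ and Eq. (6) holds. Then $V_*/a^3$ grows as $\varepsilon^{-1/2}$. Large drops are expected to recombine at fixed material constants [3,4], but there is no universal bound on $V/a^3$.

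## IV. Homogeneous tactoids can divide only if $A_v>1/3$

We next allow any $A_v\ge0$ and any adhesion below the wetting threshold. The colloid now anchors strongly, and the nematic is stiff enough that each tactoid has a nearly uniform director. The contact radius has the scale $\ell=a\sqrt{\gamma/W}$.

We use units $\gamma=\ell=1$ in the next two equations. A free homogeneous tactoid has the Wulff shape $\mathcal W$ of the tension $1+A_vc^2$, where $c=\mathbf n\cdot\boldsymbol\nu$ [1]. Its radius $\rho$ and height $u$ are

$$
\rho=\sqrt{1-c^2}\,(1-A_vc^2),\qquad u=c\,(1+2A_v-A_vc^2), \tag{9}
$$

for $|c|\le c_1=\min(1,A_v^{-1/2})$. The poles lie at $u=\pm w_c$.

Let $\mathcal W_u$ be the cap above height $u$, as in Winterbottom's construction [13], and let $\omega(u)$ be its volume. Define

$$
f(v)=\max_{-w_c\le u\le w}\left[3\,\omega(u)^{1/3}v^{2/3}-\frac\pi2(w-u)^2\right]. \tag{10}
$$

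**Result 2.** *Fix $\gamma$, $A_v\ge0$ and $0<w<w_c$, and let*

$$
W/\gamma\to\infty,\qquad W\ell/K\to0,\qquad V/\ell^3\to v\in(0,\infty). \tag{11}
$$

*Take energy scale $\gamma\ell^2$ and $L=\ell$. Then $\inf F/(\gamma\ell^2)$ tends to the minimum of $\sum_if(v_i)$ over partitions $\sum_iv_i=v$. Along a subsequence, every ground state consists of scaled caps $\mathcal W_u$ whose volumes form a minimizing partition. With*

$$
w_m=\gamma\,\frac{1+9A_v}{\sqrt{27A_v}}, \tag{12}
$$

*the following hold.*

1. *If $A_v\le1/3$ or $w\le w_m$, then $f$ is strictly concave. The ground state is a single tactoid for every $v$, and no divided partition is even a local minimum.*
2. *If $A_v>1/3$ and $w>w_m$, then $f''>0$ on an interval. Equal tactoids with volumes in that interval form a strict local minimum of $\sum_if(v_i)$ under exchange of material.*
3. *If $A_v>1/3$ and $w$ is close enough to $w_c$, there is an interval of $v$ in which every ground state has at least two tactoids.*

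The window for stability against ripening is thus $w_m<w<w_c$. It opens at $A_v=1/3$. It is approximately $1.92<w/\gamma<2$ at $A_v=1$, and $w_m/w_c\to\sqrt3/2$ at large $A_v$.

## V. Discussion

Ludwig et al. predicted that control of $A_v$ would give access to stably divided tactoids [4]. Results 1 and 2 prove such a prediction for global minima, with no assumption on shape, symmetry or connectedness. The competing states include films, engulfing drops, joined tactoids and drops with defects. The equality of the daughters in Result 1 is a conclusion of the minimization.

The conditions in Result 2 can be read from the shape of a free homogeneous tactoid, whose aspect ratio is $w_c/\gamma$. Division requires an aspect ratio above $4/3$, together with an adhesion in a narrow window below wetting. The bipolar calculation of Ref. [4] found no divided region at $A_v=1$. It concerns a different range of sizes and stiffnesses, and Result 2 shows that this absence is not general.

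Our results are asymptotic, and we do not claim that the experiments [3] or simulations [4] lie in either limit. Both limits require the tactoid to be smaller than the length $K/W$, so infinitely strong colloid anchoring at finite $K$ is not covered. We have not determined where on the colloid the tactoids sit. Nor have we located the adhesion, between $w_m$ and $w_c$, at which a divided state first becomes the global minimum. Line tension and thermal fluctuations are absent from Eq. (1).

In summary, adhesion and anchoring alone can divide a nematic drop at equilibrium. An experiment with passive beads could test this by raising the adhesion toward $w_c$. Equations (5) and (8) then predict successive divisions, with a preferred tactoid volume proportional to $(w_c-w)^{3/2}$.

## VI. Appendix

Throughout, $C$ denotes constants that stay bounded in the limit considered. All $o(\cdot)$ terms are uniform in the index $i$.

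### A. Derivation of the free energy identity and the wetting layer

We add a divergence and complete a square. This is in the spirit of Lin's argument for the hedgehog [14] and of the known equivalence between linear splay and boundary energy [6,15].

Let $\chi(t)$ be odd and Lipschitz, so that $\chi\mathbf n$ does not depend on the sign of $\mathbf n$. With $(\nabla\mathbf n)_{ij}=\partial_jn_i$ and $M=\chi P+\chi'\,\mathbf b\otimes\mathbf n$,

$$
\nabla\cdot(\chi\mathbf n)=M:\nabla\mathbf n+\frac{\chi'\sin^2\theta}{r},\qquad |M|^2=2\chi^2+\chi'^2\sin^2\theta .
$$

The divergence theorem gives $\int_\Omega\nabla\cdot(\chi\mathbf n)-\int_{\Sigma_v}\chi\,\mathbf n\cdot\boldsymbol\nu+\int_{\Sigma_c}\chi t=0$. Adding $w$ times this to $F$ yields

$$
\begin{aligned}
\mathcal E={}&\int_\Omega\left[\frac K2|\nabla\mathbf n+qM|^2+\frac{Kq^2}{2}\left(2-|M|^2\right)+\frac wr\chi'\sin^2\theta\right]\\
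&+\int_{\Sigma_v}\left[\sigma+\gamma A_v(\mathbf n\cdot\boldsymbol\nu-s\chi)^2+\gamma A_vs^2(1-\chi^2)\right]+\int_{\Sigma_c}g ,
\end{aligned} \tag{13}
$$

where

$$
s=\frac{w}{2\gamma A_v},\qquad \sigma=\gamma-\frac{w^2}{4\gamma A_v},\qquad g=W\sin^2\theta-w(1-t\chi).
$$

The choice $\chi=t$ gives Eq. (2), which also holds at $A_v=0$.

We need a second choice as well: $\chi=\sin(\sqrt2\arcsin t)$ for $|\arcsin t|\le\pi/(2\sqrt2)$, and $\chi=\pm1$ beyond. Then $|M|^2=2$, $\chi'\ge0$ and $t\chi\ge t^2$. Hence

$$
\mathcal E\ge\sigma|\Sigma_v|+\int_{\Sigma_c}g,\qquad 0\le g\le W\sin^2\theta. \tag{14}
$$

For small $\theta$ we have $g=W\sin^2\theta-w(1-\cos\theta)=(W-w/2)\theta^2[1+O(\theta^2)]$. Below, $g$ always refers to this second choice.

For the wetting layer, take $\mathbf n=\hat{\mathbf r}$ in $a<r<ae^{\zeta}$. If $A_v\le1$, let $\zeta$ be a positive constant. If $A_v>1$, let it be a positive sawtooth function of the polar angle with slopes $\pm p$. In the latter case $\mathbf n\cdot\boldsymbol\nu=A_v^{-1/2}$, and the area per solid angle is $r^2\sqrt{A_v}$. In both cases $F\to4\pi a^2(w_c-w)$ as $\zeta\to0$.

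### B. Cutting a low-energy state into pieces

Consider states with $\mathcal E\le C\delta R^2$ in the limit (6), or $\mathcal E\le C\gamma\ell^2$ in the limit (11). Put $I=\sqrt{V\mathcal E/K}$. In the first limit $I^2\le C\delta HR^4/K$ and $\delta\le WQ^2R^2$. In the second, $I^2\le C\gamma\ell^5/K$ and $\gamma=W\ell^2/a^2$. In both, it follows that $L/a\to0$ and

$$
\frac{I}{QL},\qquad \sqrt{1+A_v}\,(I+qV),\qquad \min\left(\frac{\mathcal E}{w},\frac Va\right),\qquad \frac{\mathcal E}{W-w}\qquad\text{are all }o(L^2). \tag{15}
$$

Every term in Eq. (2) is nonnegative, so the Cauchy–Schwarz inequality gives

$$
\int_\Omega\left(|D|+q\sin\theta\right)\le CI,\qquad\int_\Omega|\nabla\mathbf n|\le C(I+qV).
$$

We cut along level sets, as in proofs of piecewise Poincaré inequalities [16]. By the coarea formula [17], a suitably shifted family of levels of a function $\psi$, with spacing $\eta$, has total area at most $\eta^{-1}\int|\nabla\psi|$. For almost every shift the pieces have finite perimeter, and the bounds on $\psi$ pass to their boundary traces.

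*First cut.* Since $|\nabla\theta|\le|\nabla\mathbf n|+1/r$, some level $\theta_1\in(\pi/6,\pi/3)$ has area at most

$$
C\left[I+qV+\min(\mathcal E/w,\,V/a)\right]=o(L^2).
$$

Cut there. In the aligned region $\theta<\theta_1$, orient $\mathbf n$ so that $t>0$, and define

$$
\mathbf m=\frac{\mathbf n+q\mathbf x}{|\mathbf n+q\mathbf x|}.
$$

This vector will label the contact patches. With $P_m=\mathbb 1-\mathbf m\otimes\mathbf m$,

$$
|\mathbf n+q\mathbf x|\,\nabla\mathbf m=P_m\left\{D+q\left[(1-t)P-\mathbf b\otimes\mathbf n+\mathbf n\otimes\mathbf n\right]\right\}.
$$

Because $\mathbf m$ lies between $\mathbf n$ and $\hat{\mathbf r}$, we have $|P_m\mathbf n|\le\sin\theta$. Also $|\mathbf n+q\mathbf x|\ge aQ/\sqrt2$. Thus $\int a|\nabla\mathbf m|\le CI/Q$ over the aligned region.

*Second cut.* Cut the aligned region along levels of the components of $\mathbf n$, with spacing $\eta$, and of $a\mathbf m$, with spacing $d$. Cut the remaining region along levels of the components of $\mathbf n\otimes\mathbf n$, with spacing $\eta$. The total area is at most $C[(I+qV)/\eta+I/(Qd)]$. By Eq. (15), this is $o(L^2)$ for some $\eta=o((1+A_v)^{-1/2})$ and $d=o(L)$.

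We obtain finitely many pieces $\Omega_i$. On each, $\mathbf n$ can be oriented within $C\eta$ of a unit vector $\mathbf e_i$. On each aligned piece, $a\mathbf m$ is within $Cd$ of a point $\mathbf x_i$ of the colloid surface.

*Boundaries of the pieces.* Equations (2) and (15) give $\int_{\Sigma_c}\sin^2\theta=o(L^2)$. We can therefore choose $\theta_*\to0$ so that the part of $\Sigma_c$ with $\theta>\theta_*$ has area $o(L^2)$. Write $\varepsilon_i$ for any nonnegative numbers with $\sum_i\varepsilon_i=o(L^2)$. The boundary of $\Omega_i$ then has three parts:

- a free part $S_i\subset\Sigma_v$;
- a possibly empty base in $\Sigma_c$, of area $B_i$, on which $\theta\le\theta_*$ and $\boldsymbol\nu=-\mathbf e_i+o(1)$;
- a remainder of area $\varepsilon_i$.

Since $\int_{\partial\Omega_i}\boldsymbol\nu=0$,

$$
[1+o(1)]B_i=\int_{S_i}\boldsymbol\nu\cdot\mathbf e_i+O(\varepsilon_i). \tag{16}
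$$

In both applications this will give $\sum_iB_i=O(L^2)$.

*Anchoring cost.* On a base, the angle between $\mathbf m$ and $\hat{\mathbf r}$ has tangent $\sin\theta/(\cos\theta+qa)\le\tan\theta/(aQ)$. Hence $Q|\mathbf x-\mathbf x_i|\le\tan\theta+CQd$.

The part of the sphere within distance $y$ of $\mathbf x_i$ has area at most $\pi y^2$. The integral of $|\mathbf x-\mathbf x_i|^2$ over the base is therefore at least $B_i^2/2\pi$. Whenever $\sum_iB_i=O(L^2)$, it follows that

$$
\int_{\Sigma_c}g\ge\frac{k}{2\pi}\left[\sum_iB_i^2-o(L^4)\right]. \tag{17}
$$

We use two further tools. The first is the quantitative Wulff inequality of Figalli, Maggi and Pratelli [18]. For a convex body $\mathcal K$ with support function $h$, and a set $E$ of finite volume and perimeter,

$$
\int_{\partial E}h(\boldsymbol\nu)\ge3|\mathcal K|^{1/3}|E|^{2/3}(1+c_0\alpha^2). \tag{18}
$$

Here $c_0>0$ is an absolute constant, and $\alpha|E|$ is the least volume of the symmetric difference between $E$ and a translated, scaled copy of $\mathcal K$ of the same volume. The position of $\mathcal K$ is immaterial, because $\int_{\partial E}\boldsymbol\nu=0$.

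The second is compactness of partitions. Let $f$ be continuous with $f(0)=0$ and $f(v)\ge v^{2/3}/C$. Take a sequence of partitions, each in decreasing order, with bounded total volume and bounded $\sum_if(v_i)$. Then

$$
\sum_{i>j}v_i\le v_j^{1/3}\sum_iv_i^{2/3}\le Cj^{-1/3}.
$$

A subsequence thus converges termwise without loss of volume. By Fatou's lemma, the limit of a minimizing sequence is a minimizing partition.

### C. Proof of Result 1

Let $s_0=A_v^{-1/2}$. In the limit (6), the ratios $s/s_0$ and $\sigma/(\delta s_0)$ tend to 1. Moreover $s_0-s=s_0\delta/w_c$, $QR\to0$ and $p^2qH\to0$.

*Upper bound.* Fix a direction $\mathbf e$ and a radius $\rho$ of order $R$. Let $z=\mathbf e\cdot\mathbf x-a$, and let $y$ be the distance from the axis. Let $\xi$ be the distance from the axial point $z=1/q$, and $\phi$ the polar angle about that point, measured from $-\mathbf e$.

Let $\mathbf n$ point toward that point. Take as the tactoid the points outside the colloid that satisfy $\mathbf e\cdot\mathbf x>0$, $y<2\rho$, $z<2p\rho$ and

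$$
\ln(q\xi)>p(\phi-q\rho).
$$

The last inequality reads $z<p(\rho-y)+O(qH^2)$. The volume is therefore $\pi p\rho^3/3$ and the base is a disc of radius $\rho$, up to relative errors $o(1)$.

On the free surface $\mathbf n\cdot\boldsymbol\nu=(1+p^2)^{-1/2}=s_0$ exactly. The flux of $\mathbf n$ then gives $s_0|\Sigma_v|=\pi\rho^2[1+o(1)]$.

We evaluate Eq. (13) with the second choice of $\chi$, which equals 1 throughout this tactoid.

- In the bulk, $|\nabla\mathbf n+qP|=\sqrt2\,|q-1/\xi|\le Cq^2H$. Since $\delta\ge Kq^3R^2/4$, the bulk term is at most $Cp^2qH\,\delta R^2=o(\delta R^2)$.
- The free surface contributes $[\sigma+\gamma\delta^2/w_c^2]\,|\Sigma_v|=\pi\delta\rho^2[1+o(1)]$.
- On the base, $\theta=Qy[1+o(1)]$. This contributes $\frac\pi2k\rho^4[1+o(1)]$.

This proves Eq. (4). A tactoid of volume $v_iV_*$ thus has $\mathcal E=\pi\delta R^2[f_0(v_i)+o(1)]$, where

$$
f_0(v)=v^{2/3}+v^{4/3}.
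$$

Copies along $N$ fixed distinct directions are disjoint, because $R/a\to0$. Adjusting $\rho$ to match the total volume gives the upper bound in Eq. (7).

*Lower bound.* We may now assume $\mathcal E\le C\delta R^2$ and apply Appendix B. The three vapor-interface terms of Eq. (13), with $\chi=t$, give

$$
s_0|\Sigma_v|\le CR^2,\qquad\int_{\Sigma_v}|\mathbf n\cdot\boldsymbol\nu-st|\le CR^2\sqrt{\delta/w},\qquad s_0\int_{\Sigma_v}\sin^2\theta\le CR^2\delta/w .
$$

The middle estimate uses the Cauchy–Schwarz inequality. On every piece $1-t\le8\sin^2\theta$, because either $t>0$ or $\theta\ge\pi/6$. So on $S_i$,

$$
|\boldsymbol\nu\cdot\mathbf e_i-s_0|\le|\mathbf n\cdot\boldsymbol\nu-st|+8s_0\sin^2\theta+o(s_0).
$$

Integrating and using Eq. (16), we find $\sum_iB_i=O(R^2)$ and

$$
\int_{S_i}|\boldsymbol\nu\cdot\mathbf e_i-s_0|\le\varepsilon_i,\qquad\big|B_i-s_0|S_i|\big|\le\varepsilon_i. \tag{19}
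$$

Apply Eq. (18) to $\Omega_i$, with $\mathcal K$ the cone of apex $p\mathbf e_i$ over the unit disc centered at the origin. Writing $c=\boldsymbol\nu\cdot\mathbf e_i$, its support function obeys

$$
h=\max\left(pc,\sqrt{1-c^2}\right)\le ps_0+Cp|c-s_0|.
$$

Also $h=o(1)$ on the base and $h\le Cp$ everywhere. Equation (19) thus gives $\int_{\partial\Omega_i}h\le p(B_i+\varepsilon_i)$. With $|\Omega_i|=v_iV_*$, we obtain

$$
B_i\ge\pi R^2v_i^{2/3}(1+c_0\alpha_i^2)-\varepsilon_i .
$$

Finally, combine Eqs. (14), (17) and (19), using $k=2\delta/R^2$:

$$
\begin{aligned}
\mathcal E&\ge\delta\sum_i\left(B_i+\frac{B_i^2}{\pi R^2}\right)-o(\delta R^2)\\
&\ge\pi\delta R^2\left\{\sum_i\left[f_0(v_i)+c_0v_i^{2/3}\alpha_i^2\right]-o(1)\right\}.
\end{aligned} \tag{20}
$$

*The optimal partition.* We use an exchange argument of the kind known for liquid drop models [19]. Suppose a minimizing partition has two unequal nonzero parts $x^3$ and $y^3$. Stationarity requires $1/x+2x=1/y+2y$, so $xy=1/2$. But then

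$$
f_0''(x^3)+f_0''(y^3)=\frac{2(2x^2-1)(1-8x^6)}{9x^4}<0,
$$

which contradicts minimality. Hence there are finitely many parts, say $N$, and they are equal. Their energy is $2v\cosh[\frac13\ln(N/v)]$, which proves Eq. (7). The optimal $N$ is the integer nearest to $v$ on a logarithmic scale, which is Eq. (8).

For a ground state, Eq. (20) and compactness force the $N$ largest $v_i$ to tend to $v/N$, and the remaining volume to vanish. They also force $\alpha_i\to0$ and $B_i/(\pi R^2)\to(v/N)^{2/3}$ for these $N$ pieces. The pieces are therefore the stated cones. ∎

### D. Proof of Result 2

Use units $\gamma=\ell=1$. Then $W/a^2=1$, $k\to1$ and $\mathcal E-F\to0$.

*Upper bound.* By the Brunn–Minkowski inequality, $\omega^{1/3}$ is concave, so the bracket in Eq. (10) is strictly concave in $u$. Since $\omega'=-\pi\rho^2$, its derivative is positive at $u=-w_c$ and negative at $u=w$. The unique maximizer $u(v)$ therefore satisfies

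$$
\lambda^2\rho^2=w-u,\qquad\lambda=(v/\omega)^{1/3}. \tag{21}
$$

Give $\lambda\mathcal W$ a uniform director along its axis. Place it so that its section at height $\lambda u$ is tangent to the colloid on the axis, and keep the part outside the colloid. As $a\to\infty$ this becomes the cap $\lambda\mathcal W_u$, with volume $v$ and base area $B=\pi(w-u)$.

Equality in Eq. (18) shows that the vapor interface of the cap costs $3\omega^{1/3}v^{2/3}+uB$. The contact contributes $-wB+B^2/2\pi$. The sum is $f(v)$. Any finite partition is realized by separated caps, with an $o(1)$ rescaling to fix the total volume. Finite partitions approximate countable ones.

*Lower bound.* For bounded $F$, Eq. (2) bounds $|\Sigma_v|$, and Eq. (16) then bounds $\sum_iB_i$. Dropping the elastic energy and using Eq. (17) gives

$$
F\ge\sum_i\left\{\int_{S_i}\left[1+A_v(\mathbf e_i\cdot\boldsymbol\nu)^2\right]-wB_i+\frac{B_i^2}{2\pi}\right\}-o(1).
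$$

Apply Eq. (18) to $\Omega_i$, of volume $v_i$, with $\mathcal K=\mathcal W_u$ along $\mathbf e_i$ and $u=u(v_i)$. The support function is bounded, is at most $1+A_v(\mathbf e_i\cdot\boldsymbol\nu)^2$, and equals $-u+o(1)$ on the base. The integral over $S_i$ is thus at least

$$
3\omega(u)^{1/3}v_i^{2/3}(1+c_0\alpha_i^2)+uB_i-\varepsilon_i .
$$

Now $(u-w)B_i+B_i^2/2\pi\ge-\frac\pi2(w-u)^2$ and $\omega(u)\ge\omega(w)>0$. Hence

$$
F\ge\sum_i\left[f(v_i)+3c_0\,\omega(w)^{1/3}v_i^{2/3}\alpha_i^2\right]-o(1).
$$

Because $f(v)\ge3\omega(w)^{1/3}v^{2/3}$, compactness of partitions applies. The limit of $\inf F$ and the shapes of the ground states follow as in Appendix C.

*Convexity.* Concavity of $\omega^{1/3}$ means that $\rho^2/\omega^{2/3}$ is nondecreasing in $u$. By Eq. (21), $u(v)$ therefore decreases strictly from $w$ to $-w_c$ as $v$ runs from 0 to $\infty$. Differentiating Eq. (10) at its maximum gives

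$$
f'(v)=\frac2\lambda=\frac{2\rho}{\sqrt{w-u}} .
$$

Along the profile (9), $d\rho/du=-c/\sqrt{1-c^2}$. So $f''$ has the sign of

$$
2c(w-u)-(1-c^2)(1-A_vc^2). \tag{22}
$$

This is negative as $u\to w$. Thus $f$ is strictly concave near $v=0$, and minimizing partitions are finite.

Expression (22) is also negative for $c\le0$. For $c>0$ it equals $2c[w-J(c)]$, where

$$
J(c)=\frac12\left[\frac1c+(1+3A_v)c-A_vc^3\right],\qquad J'(c)=-\frac{(1-c^2)(1-3A_vc^2)}{2c^2},
$$

and $J(c_1)=w_c$.

If $A_v\le1/3$, then $J$ decreases on $(0,c_1)$, so $J>w_c>w$. If $A_v>1/3$, then $J$ has its unique minimum at $c=(3A_v)^{-1/2}$, with value $w_m<w_c$. When $w>w_m$, this value of $c$ is attained at some volume, because $u(c)<J(c)<w$. This proves statements 1 and 2.

For statement 3, consider Eq. (10) at $w=w_c$. The maximizer is still interior, and it tends to $w_c$ as $v\to0$. Since $J<w_c$ for $(3A_v)^{-1/2}<c<c_1$, the function $f$ is now strictly convex near 0, with $f(0)=0$. Hence $2f(v/2)<f(v)$ at some $v>0$. Equation (10) is continuous in $(w,v)$, so this inequality persists for nearby $v$ and for $w$ slightly below $w_c$. There the one-part partition is not minimizing. ∎

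### E. Unequal Frank constants

In terms of splay $S$, twist $T$, bend $\mathbf B$ and biaxial splay $\Delta$, the general Frank density is [20]

$$
\tfrac12(K_1-K_{24})S^2+\tfrac12(K_2-K_{24})T^2+\tfrac12K_3|\mathbf B|^2+K_{24}\operatorname{tr}\Delta^2 .
$$

Equation (1) is the case $K_1=K_2=K_3=2K_{24}=K$. Suppose instead that the ratios of the constants are fixed, with $0<K_{24}<\min(K_1,K_2)$ and $\kappa\equiv K_3/(K_1-K_{24})>1$. Set $K=2(K_1-K_{24})$.

Completing the square now gives $M=\chi P+(2/\kappa)\chi'\,\mathbf b\otimes\mathbf n$. The first bulk term in Eq. (13) becomes a positive definite quadratic form in $\nabla\mathbf n+qM$. The second becomes $Kq^2(1-\chi^2-\chi'^2\sin^2\theta/\kappa)$.

For $\chi=t$, the latter is $Kq^2(1-1/\kappa)\sin^2\theta$. For the second choice of $\chi$, it vanishes once $\sqrt2$ is replaced by $\sqrt\kappa$. The proofs then change only in their constants $C$, so Results 1 and 2 hold as stated. This includes $K_1=K_2=K_3$ with arbitrarily small positive $K_{24}$, but not $K_{24}=0$ itself.
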